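\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title[Taylor coefficients and sink-free orientations]{Taylor coefficients and sink-free orientations\\ from one product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bencs and Regts gave an algorithm for the Taylor coefficients of the logarithm of the independence polynomial. They used it to approximate the number of sink-free orientations of an $n$-vertex, $m$-edge graph of minimum degree at least $3$ within a factor $\exp(\varepsilon)$ in time $O(n(m/\varepsilon)^7)$. We give shorter proofs of both results by truncating one product formula in two ways. The proof for sink-free orientations uses neither power series nor complex zeros, and it lowers the running time to $O(m+n(n/\varepsilon)^{1.6})$.

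We also reprove their theorems on the chromatic polynomial and on graph homomorphisms, with smaller running times and without forest expansions or enumeration of trees.
\end{abstract}

\maketitle

\section{Introduction}
Many deterministic algorithms for approximate counting follow one of two plans. The correlation decay approach of Weitz~\cite{Weitz} and of Bandyopadhyay and Gamarnik~\cite{BG} cuts off a recursion for ratios of partition functions. Barvinok's interpolation method~\cite{Bar} cuts off the Taylor series of the logarithm of the partition function. Bencs and Regts~\cite{BR} showed that recursions of the first kind can supply the coefficients needed by the second, and they derived an algorithm for counting sink-free orientations. The purpose of this paper is to give short, self-contained proofs of their theorems.

\subsection{The hard-core model}
The partition function of the hard-core model on a graph $G=(V,E)$ is the \emph{independence polynomial} $Z(G;x)=\sum_I x^{|I|}$, where $I$ ranges over the independent sets of $G$.

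\subsubsection*{Earlier algorithms}
Weitz writes $Z(G;x)$ as a telescoping product of ratios and approximates each of them at a fixed $x>0$. Harvey, Srivastava and Vondr\'ak~\cite{HSV} extended this to negative and complex activities. The interpolation method asks instead for the first coefficients of $\log Z(G;x)$. Patel and Regts~\cite{PR} obtain them from induced subgraph counts. Bencs and Regts differentiate the logarithm, split the derivative into marginals, and expand each marginal by Weitz's recursion.

\subsubsection*{Our algorithm}
We use the ratios $Z(G[U];x)/Z(G[U\setminus S];x)$ for arbitrary $S\subseteq U$. In terms of these, Weitz's telescoping product and his recursion become a single formula, \eqref{eq:product} below, and the case $S=U=V$ is the partition function itself. Cutting the formula off at depth $m$ gives $Z(G;x)$ modulo $x^{m+1}$, and the logarithm is taken once, at the end. If we substitute $-2^{-d}$ for $x$ at each vertex of degree $d$, and let that vertex use up $d$ units of depth, the same formula counts sink-free orientations.

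Truncated power series have also been combined with telescoping products by Shao and Shi~\cite{ShaoShi}, for the Ising model, and by Yin and Zhang~\cite{YZ}, who approximate the coefficients of such ratios for spin systems of unbounded degree.

\subsection{Our contributions}
The four theorems below imply Theorems 1.1, 1.3, 1.5 and 1.6 of~\cite{BR}, respectively. We measure running time as is done there.

\begin{assumption}
Graphs are given by adjacency lists. Reading an entry of a list or array and performing an arithmetic operation take constant time.
\end{assumption}

Throughout, $\Delta$ and $m$ are positive integers, and $f^{[m]}$ is the part of degree at most $m$ of a power series $f$.

\subsection*{Hard-core model}
We begin with the basic result of~\cite{BR}.

\begin{theorem}\label{thm:hard-core}
Given $m$ and an $n$-vertex graph $G$ of maximum degree at most $\Delta$, one can compute $(\log Z(G;x))^{[m]}$ in time $O(n\Delta^m m^3)$.
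\end{theorem}

As in~\cite{BR}, the underlying recursion is Weitz's. We dispense with the decomposition of the derivative and with the passage between marginals and ratios, and the running time is found by counting factors. The savings are larger for the next three theorems.

\subsection*{Sink-free orientations}
A \emph{sink} of an orientation is a vertex with no outgoing edge. Let $\operatorname{sfo}(G)$ be the number of orientations of $G$ without sinks. For graphs of minimum degree at least $3$, Anand, Freifeld, Guo, Wang and Wang~\cite{AFGWW} approximated this number in time $O(n^{33}\varepsilon^{-32}\log(n/\varepsilon))$ by derandomizing a local sampler. They observed that the algorithms of~\cite{HSV,PR} give only a quasi-polynomial bound, since the degrees are unbounded. Bencs and Regts achieved $O(n(m/\varepsilon)^7)$. Their proof combines inclusion--exclusion, a zero-free disk for an auxiliary polynomial, Barvinok's bound on the Taylor remainder, and an algorithm for the coefficients.

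\begin{theorem}\label{thm:sfo}
Given $\varepsilon\in(0,1]$ and a graph $G$ with $n$ vertices, $m$ edges and minimum degree at least $3$, one can deterministically compute $\operatorname{sfo}(G)$ within a factor $\exp(\varepsilon)$ in time $O(m+n(n/\varepsilon)^{1.6})$, and hence in time $O(n(m/\varepsilon)^7)$.
\end{theorem}

Our proof is an induction about real numbers. Both the error and the running time are controlled by the inequality $d-1\le(4/3)^d$. The idea of charging more depth to vertices of large degree is due to Li, Lu and Yin~\cite{LLY}; Lin, Liu and Lu~\cite{LLL} used it for edge covers. The lower bound carried through the induction is of the kind familiar from the local lemma~\cite{ScottSokal}, and a complex version of it gives the zero-free disk in~\cite{BR}.

\subsection*{The chromatic polynomial}
Let $\chi(G;q)$ be the chromatic polynomial, and put $P(G;z)=(-z)^{|V|}\chi(G;-1/z)$.

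\begin{theorem}\label{thm:chrom}
Given $m$ and an $n$-vertex graph $G$ of maximum degree at most $\Delta$, one can compute $(\log P(G;z))^{[m]}$ in time $O(n\Delta(2e\Delta)^m m^2)$.
\end{theorem}

The bound in~\cite{BR} is $O(n\Delta(3e\Delta)^m m^3)$. It rests on Whitney's broken circuit theorem, a bound on the number of subtrees, and an algorithm that lists them. We use only deletion and contraction, always at the same vertex. Related inductions on ratios are used to locate chromatic zeros in~\cite{JPR,BRzeros}.

\subsection*{Graph homomorphisms}
Fix $q\ge2$ and a symmetric $q\times q$ matrix $A$. Let $B=A-J$, where $J$ is the all-ones matrix, and put
\[
H(G;x)=q^{-|V|}\sum_{\phi:V\to[q]}\ \prod_{uv\in E}\bigl(1+xB_{\phi(u)\phi(v)}\bigr).
\]

\begin{theorem}\label{thm:hom}
Given $m$ and an $n$-vertex graph $G$ of maximum degree at most $\Delta$, one can compute $(\log H(G;x))^{[m]}$ in time $O(nq(q\Delta)^m m^2)$.
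\end{theorem}

The bound in~\cite{BR} is $O(n(e(q+1)\Delta)^m m^3)$ for fixed $q$.\footnote{The factor $n$ is omitted from the statement there. It is needed, since the linear coefficient in general determines $|E|$.} We replace their forest expansion, Penrose's lemma and the enumeration of trees by a multi-spin recursion of the type introduced by Gamarnik and Katz~\cite{GK}. Essentially the same form of it is used in~\cite{YZ}.

\subsection*{Organization}
Section~\ref{sec:prel} fixes conventions. Sections~\ref{sec:hard-core}--\ref{sec:hom} prove the four theorems in order. The last two sections depend only on Section~\ref{sec:prel}.

\section{Preliminaries}\label{sec:prel}
We write $N(v)$, $N[v]$ and $d(v)$ for the neighborhood, closed neighborhood and degree of $v$, always in the input graph $G$. Our recursions act on pairs $S\subseteq U\subseteq V$. The set $S$ is a list, in any order. The set $U$ is kept in one global Boolean array, which each call restores before it returns. Thus $N(v)\cap U$ can be listed in time $O(1+d(v))$. We take $V=\{1,\dots,n\}$ and put $V_v=\{v+1,\dots,n\}$.

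Congruences of formal power series modulo $x^k$ may be added and multiplied, and divided when the divisor has nonzero constant term. Multiplying such a congruence by $x$ gives one modulo $x^{k+1}$. Modulo $x^{m+1}$, each operation takes time $O(m^2)$ by long multiplication or division. If $f(0)=1$, then $(\log f)'=f'/f$ gives $(\log f)^{[m]}$ from $f^{[m]}$ in time $O(m^2)$. So for Theorems~\ref{thm:hard-core}, \ref{thm:chrom} and~\ref{thm:hom} it suffices to compute $Z^{[m]}$, $P^{[m]}$ and $H^{[m]}$, and we discard terms of degree above $m$ throughout these computations.

\section{The hard-core model}\label{sec:hard-core}
Let $S\subseteq U\subseteq V$ and $v\in S$. Let $U_v$ be obtained from $U$ by removing $v$ and the elements of $S$ listed before it, and put $S_v=N(v)\cap U_v$.

\begin{lemma}\label{lem:product}
Let $Z$ be a nowhere zero function from the subsets of $V$ to a field. Suppose that there are elements $x_v$ of the field such that
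\begin{equation}\label{eq:deletion}
Z(U)=Z(U-v)+x_vZ(U\setminus N[v])\qquad\text{for all }v\in U\subseteq V.
\end{equation}
Then the ratios $F(U,S)=Z(U)/Z(U\setminus S)$ satisfy
\begin{equation}\label{eq:product}
F(U,S)=\prod_{v\in S}\left(1+\frac{x_v}{F(U_v,S_v)}\right).
\end{equation}
\end{lemma}
\begin{proof}
By~\eqref{eq:deletion}, the factor of $v$ equals $Z(U_v\cup\{v\})/Z(U_v)$. The product telescopes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard-core}]
An independent set either avoids $v$, or contains $v$ and avoids its neighbors. So the lemma applies to $Z(U)=Z(G[U];x)$ with $x_v=x$, and $F(V,V)=Z(G;x)$. Define
\[
F_0(U,S)=1,\qquad F_k(U,S)=\prod_{v\in S}\left(1+\frac{x}{F_{k-1}(U_v,S_v)}\right).
\]
Both $F$ and $F_k$ have constant term $1$, so induction on $k$ gives $F_k\equiv F\pmod{x^{k+1}}$. It therefore suffices to evaluate $F_m(V,V)$, which Algorithm~\ref{alg:F} does. This expression has $m$ levels of factors, with $n$ factors on the first level and at most $\Delta$ directly below each factor. Hence there are at most $nm\Delta^{m-1}$ factors, and each takes time $O(m^2+\Delta)$.
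\end{proof}

\begin{algorithm}[H]
\caption{$\textsc{Ratio}(S,k)$ returns $F_k(U,S)^{[m]}$ for the current global set $U$}\label{alg:F}
\begin{algorithmic}[1]
\State \textbf{if} $k=0$ \textbf{then return} $1$
\State $f\gets1$
\For{$v\in S$}
  \State remove $v$ from $U$
  \State $f\gets f\cdot\bigl(1+x/\textsc{Ratio}(N(v)\cap U,k-1)\bigr) \bmod x^{m+1}$
\EndFor
\State put $S$ back into $U$ and \textbf{return} $f$
\end{algorithmic}
\end{algorithm}

\section{Sink-free orientations}\label{sec:sfo}
Let $G$ have minimum degree at least $3$. In this section $Z(U)$ is the probability that a uniformly random orientation of $G$ has no sink in $U$. It is positive: in each component, orient a cycle cyclically and let every other vertex point to a neighbor closer to that cycle.

If $v$ is a sink, then none of its neighbors is. Also, no edge at $v$ meets $U\setminus N[v]$. Hence for $v\in U$,
\[
Z(U-v)-Z(U)=\Pr[v\text{ is the only sink in }U]=2^{-d(v)}Z(U\setminus N[v]).
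\]
So Lemma~\ref{lem:product} applies with $x_v=-2^{-d(v)}$, and $\operatorname{sfo}(G)=2^mF(V,V)$. For integers $k\ge0$ we now truncate~\eqref{eq:product} by setting
\begin{equation}\label{eq:sfo}
F_k(U,S)=\prod_{v\in S:\ d(v)\le k}\left(1-\frac{2^{-d(v)}}{F_{k-d(v)}(U_v,S_v)}\right),
\end{equation}
where an empty product is $1$. We shall use that
\begin{equation}\label{eq:degree}
(d-1)(3/4)^d\le1\qquad\text{for all integers }d\ge3.
\end{equation}
Indeed, passing from $d$ to $d+1$ multiplies the left side by $3d/(4d-4)$, so its maximum is its value $243/256$ at $d=4$.

\subsection{The truncation error}
Put $\theta=5/6$. Call a pair $(U,S)$ \emph{exposed} if every vertex of $S$ has a neighbor outside $U$. Every pair $(U_v,S_v)$ is exposed, because $v\notin U_v$.

\begin{lemma}\label{lem:error}
For all $S\subseteq U\subseteq V$ and $k\ge0$, the number $F_k(U,S)$ is well defined and positive, and
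\[
|\log F(U,S)-\log F_k(U,S)|\le2|S|\theta^k.
\]
If $(U,S)$ is exposed, then this holds without the factor $2$, and both $F(U,S)$ and $F_k(U,S)$ are at least $(4/5)^{|S|}$.
\end{lemma}
\begin{proof}
We use induction on $|U|$ and compare the two products factor by factor. There is nothing to prove if $S$ is empty. Fix $v\in S$ and put $d=d(v)$. Let $\ell=d-1$ if $(U,S)$ is exposed and $\ell=d$ otherwise, so that $|S_v|\le\ell$. Write $1-p$ and $1-p'$ for the factors of $v$ in~\eqref{eq:product} and~\eqref{eq:sfo}, with $p'=0$ if $d>k$. The induction hypothesis for the exposed pair $(U_v,S_v)$ gives
\[
0\le p,p'\le b:=2^{-d}(5/4)^{\ell}\le(5/8)^d<1/4.
\]
In particular both factors are positive. We claim that
\begin{equation}\label{eq:factor}
|\log(1-p)-\log(1-p')|\le\frac{b}{1-b}\,\ell\,\theta^{k-d}.
\end{equation}
If $d\le k$, then $|\log p-\log p'|\le\ell\theta^{k-d}$ by induction, and the derivative of $s\mapsto\log(1-e^s)$ is at most $b/(1-b)$ in absolute value where $e^s\le b$. If $d>k$, then the left side is $-\log(1-p)\le b/(1-b)$, while $\ell\theta^{k-d}\ge1$. This proves~\eqref{eq:factor}.

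In the exposed case $b=\frac45(5/8)^d<1/5$. So both factors are at least $4/5$, and $b/(1-b)\le(5/8)^d$. By~\eqref{eq:degree}, the right side of~\eqref{eq:factor} is at most
\[
(d-1)(5/8)^d\,\theta^{k-d}=(d-1)(3/4)^d\,\theta^k\le\theta^k.
\]
In the other case $b/(1-b)\le\frac43(5/8)^d$ and $\ell\le\frac32(d-1)$, which gives $2\theta^k$ instead. Summing over $v\in S$ completes the induction.
\end{proof}

\subsection{The algorithm}
\begin{proof}[Proof of Theorem~\ref{thm:sfo}]
Compute the degrees in time $O(m)$, let $k$ be the least integer with $2n\theta^k\le\varepsilon$, and output $2^mF_k(V,V)$. By Lemma~\ref{lem:error}, this is within a factor $\exp(\varepsilon)$ of $\operatorname{sfo}(G)$.

The factors met in evaluating~\eqref{eq:sfo} form a forest with at most $n$ roots and at most $k$ levels. Consider a factor that is not a root, belonging to a vertex of degree $d$ in a product $F_j$. Its pair is exposed, so it has at most $d-1$ children, and these lie in a product $F_{j-d}$. Since $(d-1)(4/3)^{j-d}\le(4/3)^j$ by~\eqref{eq:degree}, induction on $j$ shows that its subtree has at most $(4/3)^j$ leaves. A root has at most $d\le2(d-1)$ children, so its tree has at most $2(4/3)^k$ leaves.

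There are thus at most $2nk(4/3)^k$ factors. Each takes time $O(k)$, because its vertex has degree at most $k$. Finally, $(6/5)^k=O(n/\varepsilon)$ and $4/3<(6/5)^{1.6}$, so $nk^2(4/3)^k=O(n(n/\varepsilon)^{1.6})$.
\end{proof}

\begin{remark}
The bound $O(n(m/\varepsilon)^7)$ survives if the arithmetic is charged in bit operations. The number $F_k(V,V)$ is given by a formula of size $L=O(n(n/\varepsilon)^{1.6})$ in the constants $1$ and $1/2$. Evaluating it with unreduced fractions involves integers of $O(L)$ bits, and so takes $O(L^3)=O(n(n/\varepsilon)^{6.8})$ bit operations.
\end{remark}

\section{Chromatic polynomial}\label{sec:chrom}
The polynomial $P$ has constant term $1$, and is unchanged by adding an isolated vertex or merging parallel edges. The deletion--contraction rule for $\chi$ reads $P(\Gamma;z)=P(\Gamma-f;z)+zP(\Gamma/f;z)$ for an edge $f$ of a simple graph $\Gamma$.

For $S\subseteq U$, let $\Gamma(U,S)$ consist of $G[U]$ and one new vertex with neighborhood $S$. In this section we put
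\[
F(U,S)=\frac{P(\Gamma(U,S);z)}{P(G[U];z)}.
\]
For $v\in U$ the graph $\Gamma(U-v,N(v)\cap U)$ is a copy of $G[U]$, and so
\begin{equation}\label{eq:chrom vertex}
P(G[U];z)=P(G[U-v];z)\,F(U-v,N(v)\cap U).
\end{equation}

\begin{lemma}
We have $F(U,\emptyset)=1$. For $v\in S$ and $T=N(v)\cap U$,
\begin{equation}\label{eq:chrom}
F(U,S)=F(U,S-v)+z\,\frac{F(U-v,(S-v)\cup T)}{F(U-v,T)}.
\end{equation}
\end{lemma}
\begin{proof}
If $S=\emptyset$, the new vertex is isolated. Otherwise consider its edge to $v$. Deleting this edge gives $\Gamma(U,S-v)$, and contracting it gives $\Gamma(U-v,(S-v)\cup T)$. Divide the deletion--contraction rule by $P(G[U];z)$, using~\eqref{eq:chrom vertex} in the last term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chrom}]
Set $F_k(U,S)=1$ if $k=0$ or $S=\emptyset$. Otherwise define $F_k(U,S)$ by~\eqref{eq:chrom} for the first $v\in S$, with $F_k$ in the first term and $F_{k-1}$ in the fraction. Induction on $k$, and for fixed $k$ on $|S|$, gives $F_k\equiv F\pmod{z^{k+1}}$. By~\eqref{eq:chrom vertex},
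\[
P(G;z)\equiv\prod_{v\in V}F_m(V_v,N(v)\cap V_v)\pmod{z^{m+1}}.
\]

Put $\lambda=2e\Delta$ and $\mu=1+1/\Delta$. The ternary recursion tree of $F_k(U,S)$ has at most $\lambda^k\mu^{|S|}$ leaves. This follows by the same induction, since for $s=|S|\ge1$ both lists in the fraction have length at most $s-1+\Delta$, and
\[
\lambda^k\mu^{s-1}+2\lambda^{k-1}\mu^{s-1+\Delta}\le\lambda^k\mu^{s-1}(1+2e/\lambda)=\lambda^k\mu^s.
\]
The $n$ initial lists have length at most $\Delta$, and $\mu^\Delta\le e$, so there are $O(n\lambda^m)$ calls in all. Every list has length at most $(m+1)\Delta$, and a union is formed in linear time by marking its elements in an auxiliary array. Each call therefore takes time $O(m^2+m\Delta)$.
\end{proof}

\section{Graph homomorphisms}\label{sec:hom}
We allow vertex weights $w=(w_u(b))_{u\in V,\,b\in[q]}$, each a polynomial with constant term $1$, and define
\[
H(U,w)=q^{-|U|}\sum_{\phi:U\to[q]}\ \prod_{u\in U}w_u(\phi(u))\prod_{uv\in E(G[U])}\bigl(1+xB_{\phi(u)\phi(v)}\bigr).
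\]
Let $w^{S,c}$ be obtained from $w$ by multiplying $w_u(b)$ by $1+xB_{cb}$ for all $u\in S$ and $b\in[q]$. This is the effect of joining $S$ to a new vertex of color $c$. Put $F(U,w,S,c)=H(U,w^{S,c})/H(U,w)$, a series with constant term $1$. Summing over the color of a vertex $v\in U$ gives
\begin{equation}\label{eq:hom vertex}
H(U,w)=H(U-v,w)\cdot\frac1q\sum_{b\in[q]}w_v(b)\,F(U-v,w,N(v)\cap U,b).
\end{equation}

\begin{lemma}
Let $S=\{v_1,\dots,v_\ell\}\subseteq U$ and $w^{(i)}=w^{\{v_1,\dots,v_i\},c}$. Then
\begin{equation}\label{eq:hom}
F(U,w,S,c)=\prod_{i=1}^{\ell}\left(1+x\,\frac{\sum_bB_{cb}\,y_{i,b}}{\sum_by_{i,b}}\right),
\end{equation}
where $y_{i,b}=w_{v_i}(b)\,F(U-v_i,w^{(i-1)},N(v_i)\cap U,b)$.
\end{lemma}
\begin{proof}
The weights $w^{(i)}$ and $w^{(i-1)}$ differ only at $v_i$. Applying~\eqref{eq:hom vertex} with $v=v_i$ to both shows that the $i$th factor is $H(U,w^{(i)})/H(U,w^{(i-1)})$. The product telescopes.
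\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Set $F_0=1$, and define $F_k$ by~\eqref{eq:hom} with $F_{k-1}$ in the definition of $y_{i,b}$. The denominators have constant term $q$, so $F_k\equiv F\pmod{x^{k+1}}$ by induction. By~\eqref{eq:hom vertex} with all weights equal to $1$,
\[
H(G;x)\equiv\prod_{v\in V}\ \frac1q\sum_{b\in[q]}F_m(V_v,1,N(v)\cap V_v,b)\pmod{x^{m+1}}.
\]
There are $nq$ initial calls, and each call makes at most $q\Delta$ further ones. So at most $2nq(q\Delta)^{m-1}$ calls have $k\ge1$; the others return $1$ without reading their arguments. We store $w$ globally, like $U$. A call with $k\ge1$ reads its set $S$ from one adjacency list, changes and restores at most $q\Delta$ weights, and performs $O(q\Delta)$ operations on series. It thus takes time $O(q\Delta m^2)$, and the theorem follows.
\end{proof}

\end{document}
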